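\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{classificationtheorem}{Theorem~\ref{thm: classification}}
\newtheorem*{reductiontheorem}{Theorem~\ref{thm: reduction}}
\newtheorem*{acyclictheorem}{Theorem~\ref{thm: acyclic}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Kbar}{\overline{K}}
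\newcommand{\Hlgy}{\mathrm{H}}
\newcommand{\Hred}{\widetilde{\mathrm{H}}}
\DeclareMathOperator{\tr}{tr}

\newcommand{\classificationtext}{%
Write $n=mp^{k}$ with $p\nmid m$, and let $H$ be a $p$-toral group with
$S^{1}\subseteq H\subseteq U(n)$.
\begin{enumerate}
\item For $m=1$, the group $H$ is problematic exactly when some conjugate
of $H$ lies in~$\Gamma_{k}$.
\item For $m>1$, the group $H$ is problematic exactly when $m$ is a prime
power, some conjugate of $H$ lies in~$\Gamma_{k}$, and
$|H/S^{1}|\geq p^{k}$.
\end{enumerate}}

\newcommand{\reductiontext}{%
Let $H$ be a $p$-toral group with $S^{1}\subsetneq H\subseteq U(V)$, and let
$z\in H\setminus S^{1}$ be an element of order $p$ that is central
modulo~$S^{1}$. Let $(W,H_{W})$ range over the reductions of $(V,H)$
along~$z$.
\begin{enumerate}
\item If every $\Lcal(W)^{H_{W}}$ is contractible, so is $\Lcal(V)^{H}$.
\item For each prime $\ell$, the space $\Lcal(V)^{H}$ is mod~$\ell$ acyclic
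if and only if every $\Lcal(W)^{H_{W}}$ is mod~$\ell$ acyclic.
\end{enumerate}}

\newcommand{\acyclictext}{%
The space $\Lcal_{n}$ is mod~$p$ acyclic if and only if $n$ is not one of
$1,p,p^{2},\dots$.}

\begin{document}

\title[Problematic subgroups]
{A short proof and a correction of the classification of problematic
subgroups of $U(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify, by induction on $n$, the $p$-toral subgroups of $U(n)$ whose
fixed point spaces on the poset of orthogonal decompositions of $\CC^{n}$
are not contractible. One implication in the classification stated by
Bergner, Joachimi, Lesh, Stojanoska, and Wickelgren is false. We give
counterexamples and prove the corrected theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime~$p$. The orthogonal decompositions of $\CC^{n}$ into at least two
nonzero subspaces form a topological poset~$\Lcal_{n}$, on which $U(n)$ acts.
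Arone introduced it in his work on orthogonal calculus~\cite{Arone}, and it
also describes the quotients of a filtration of connective
$K$-theory~\cite{AL-Crelle}. It is the unitary counterpart of the partition
complex, whose Bredon homology was computed in~\cite{ADL} by way of the fixed
points of $p$-subgroups of~$\Sigma_{n}$. With that computation as a model,
Bergner, Joachimi, Lesh, Stojanoska, and Wickelgren \cite{Banff1,Banff2}
studied the fixed points on $\Lcal_{n}$ of $p$-toral groups, that is, compact
Lie groups whose identity component is a torus of $p$-power index. We adopt
their term ``problematic'' and add a homological variant.

\begin{definition}
Let $H\subseteq U(n)$ be a closed subgroup. We call $H$ \emph{problematic} if
$(\Lcal_{n})^{H}$ is not contractible, and \emph{$\ell$-problematic}, for a
prime~$\ell$, if $(\Lcal_{n})^{H}$ is not mod~$\ell$ acyclic.
\end{definition}

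The scalars $S^{1}$ act trivially on~$\Lcal_{n}$, so it is enough to consider
groups that contain them. For $n=mp^{k}$, let $\Gamma_{k}\subseteq U(n)$ be
the Heisenberg group, an extension of $(\ZZ/p)^{2k}$ by~$S^{1}$, acting by
$m$ copies of its standard representation of dimension~$p^{k}$. (Generators
are given in Section~\ref{sec: Gamma}.) The classification is as follows.

\begin{theorem}\label{thm: classification}
\classificationtext
\end{theorem}

Part~(1) agrees with \cite[Theorem~1.2]{Banff2}, but part~(2) does not. In
place of our inequality, that theorem asks that $H$ be conjugate to a
\emph{coisotropic} subgroup of~$\Gamma_{k}$, one that contains its own
centralizer in~$\Gamma_{k}$. Coisotropic subgroups satisfy the inequality, so
we recover every assertion of \cite[Theorem~1.2]{Banff2} except the necessity
of coisotropy. \emph{That assertion is false.} It fails whenever $k\geq2$ and
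$m>1$ is a prime power, for instance for $p=2$ and the group $\Gamma_{1}$
acting on~$\CC^{12}$ (Example~\ref{ex: counterexample}).
Remark~\ref{rem: join} locates the error in the earlier argument.

We now outline the proof, which has two main steps. The first lowers the
dimension by a factor of~$p$. Write $\Lcal(V)$ for the decomposition poset of
a Hermitian space~$V$. If $H\neq S^{1}$, choose a nonscalar $z\in H$ of order
$p$ that is central modulo scalars. Whenever
$V=W\oplus zW\oplus\dots\oplus z^{p-1}W$ is an $H$-fixed decomposition, the
stabilizer of $W$ in $H$ induces a group $H_{W}\subseteq U(W)$, and we call
$(W,H_{W})$ a \emph{reduction} of $(V,H)$ along~$z$.

\begin{reductiontheorem}
\reductiontext
\end{reductiontheorem}

Repeated reduction ends at the scalars, and two trace computations show which
groups can be reduced to them. This leaves the space $\Lcal_{n}$ itself,
which is the second step.

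\begin{acyclictheorem}
\acyclictext
\end{acyclictheorem}

This theorem is due to Arone (see \cite{Arone} and
\cite[Proposition~9.6]{AL-Crelle}) and is an input to~\cite{Banff2}. We
deduce it from Theorem~\ref{thm: reduction} and the inequality
$\dim\Lcal_{n}<\dim PU(n)$. Our proof therefore does not depend on Arone's
calculation. It also dispenses with three other ingredients
of~\cite{Banff2}: the equivariant join formula, Quillen's Theorem~A for
topological categories, and the results of Arone and Lesh on Tits
buildings~\cite{AL-Tits}.

Several of the ideas we use are borrowed. The contraction in
Lemma~\ref{lem: nontransitive} is that of \cite{Banff1} and
\cite[Section~4]{Banff2}, following~\cite{ADL}. Transitive and nontransitive
decompositions are separated, for the action of a whole elementary abelian
group, in \cite[Section~10]{Banff2}. Our way of attaching the transitive ones
is an instance of the complementation method of Bj\"orner and
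Walker~\cite{BW}, which \v{Z}ivaljevi\'c extended to topological
posets~\cite{Ziv}, and which Arone and Brantner generalized and applied to
fixed points on the partition complex~\cite{AB}. The simplification comes
from applying it to one element $z$ at a time. The dimension argument uses
Quillen's passage from a compact Lie group to the diagonal matrices of order
$p$ in a unitary group~\cite{Quillen}, together with the argument on singular
sets familiar from~\cite{Brown}.

\bigskip

The paper is arranged in the following way.
Section~\ref{sec: poset} describes how $\Lcal_{n}$ is assembled from orbits
and reproves its simple connectivity. Section~\ref{sec: reduction} proves
Theorem~\ref{thm: reduction}, and Section~\ref{sec: Gamma} iterates it.
Section~\ref{sec: acyclic} proves Theorem~\ref{thm: acyclic}.
Section~\ref{sec: classification} deduces the classification and compares it
with~\cite{Banff2}.

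\bigskip

\noindent{\bf Definitions, Notation, and Terminology}\\
\indent
Subgroups are closed, and Hermitian spaces are nonzero and of finite
dimension. If $S^{1}\subseteq H\subseteq U(V)$, we write $\Hbar=H/S^{1}$.

A \emph{decomposition} of $V$ is a set of pairwise orthogonal nonzero
subspaces, its \emph{components}, with sum~$V$. It is \emph{proper} if it has
at least two components. The poset $\Lcal(V)$ consists of the proper
decompositions, with $\lambda\leq\mu$ when $\lambda$ refines~$\mu$, and it
carries the topology of a disjoint union of $U(V)$-orbits. Thus
$\Lcal_{n}=\Lcal(\CC^{n})$. A group fixes a decomposition if it permutes the
components. A topological poset and the realization of its nerve are denoted
by the same symbol.

A space is \emph{mod~$\ell$ acyclic} if its reduced homology with
coefficients in $\FF_{\ell}$ vanishes. We set
$\Hred_{-1}(\emptyset;\FF_{\ell})=\FF_{\ell}$, so $\Lcal_{1}=\emptyset$ is
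not acyclic at any prime. The \emph{dimension} of a $G$-CW complex is the
largest dimension, as a manifold, of one of its cells $G/G'\times D^{d}$.

Apart from textbook algebraic topology and character theory, we use two
standard theorems on transformation groups.
\begin{itemize}
\item If $S$ is a finite subgroup of a compact Lie group~$G$, then a finite
$G$-CW complex of dimension at most $d$ is $S$-homotopy equivalent to a
finite $S$-CW complex of dimension at most~$d$ \cite{Illman}.
\item (Smith) If $P$ is a finite $p$-group and $X$ is a mod~$p$ acyclic
finite $P$-CW complex, then $X^{P}$ is mod~$p$ acyclic
\cite[Chapter~III]{Bredon}.
\end{itemize}

\section{The cell structure of $\Lcal_{n}$}
\label{sec: poset}

In this section we bound the dimension of $\Lcal_{n}$ and describe the effect
of adding maximal elements to a subposet. Simple connectivity is a first
application.

\begin{lemma}\label{lem: dimension}
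For $n\geq2$, the space $\Lcal_{n}$ is a finite $PU(n)$-CW complex of
dimension at most $n^{2}-2$.
\end{lemma}

\begin{proof}
A chain $\lambda_{0}<\dots<\lambda_{d}$ has $d\leq n-2$, because the number
of components strictly decreases and lies between $2$ and~$n$. An orthonormal
basis adapted to $\lambda_{0}$ carries the chain to one of the finitely many
chains made of coordinate subspaces, and these are fixed by the diagonal
torus. So the chains form finitely many orbits, each of dimension at most
$n^{2}-n$. The cells are the products of these orbits with the corresponding
$d$-simplices.
\end{proof}

The next lemma is standard, and it takes care of all questions of continuity.

\begin{lemma}\label{lem: orbits}
Let $M$ be an orbit of a compact Lie group $G$, and let $A\subseteq G$ be a
subgroup. Then $M^{A}$ is a finite disjoint union of open orbits of the
centralizer $C_{G}(A)$.
\end{lemma}

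\begin{proof}
The tangent space of the compact manifold $M^{A}$ at $x$ is
$(\mathfrak{g}/\mathfrak{g}_{x})^{A}$. By averaging over~$A$, this is the
image of $\mathfrak{g}^{A}$, the Lie algebra of $C_{G}(A)$. Hence the orbits
are open, and there are finitely many by compactness.
\end{proof}

\begin{lemma}\label{lem: cylinder}
Let $\Pcal\subseteq\Lcal(V)$ be a subposet consisting of finitely many orbits
of a subgroup $D\subseteq U(V)$, and let $\Tcal$ be a $D$-invariant set of
maximal elements of~$\Pcal$. Then $\Pcal$ is $D$-homeomorphic to the double
mapping cylinder of a diagram
\[
\Pcal\setminus\Tcal\longleftarrow E\longrightarrow\Tcal,
\]
where the part of $E$ over the orbit $D/D_{\lambda}$ of $\lambda\in\Tcal$ is
the fiber bundle $D\times_{D_{\lambda}}\Pcal_{<\lambda}$.
\end{lemma}

\begin{proof}
Let $E$ be the space of pairs $(x,\lambda)$, where $\lambda\in\Tcal$ and $x$
is a point of the realization of~$\Pcal_{<\lambda}$. It has the stated form
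over each orbit. A chain in $\Pcal$ can meet $\Tcal$ only in its top element,
so a point of $\Pcal$ lying in neither $\Pcal\setminus\Tcal$ nor $\Tcal$ is
uniquely $(1-t)x+t\lambda$ with $(x,\lambda)\in E$ and $0<t<1$. This gives a
continuous equivariant bijection from the double mapping cylinder, which is
compact, to the Hausdorff space~$\Pcal$.
\end{proof}

The following is \cite[Theorem~3.1]{Banff2}. As in that paper, the point is
that transpositions of lines become null-homotopic.

\begin{proposition}\label{prop: simply connected}
The space $\Lcal_{n}$ is simply connected for $n\geq3$.
\end{proposition}

\begin{proof}
Start with the orbit of decompositions into lines. It is the quotient of the
simply connected flag manifold by a free action of~$\Sigma_{n}$, so its
fundamental group is~$\Sigma_{n}$. Add the other $U(n)$-orbits $\Tcal$ one at
a time, taking those with more components first.
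Lemma~\ref{lem: cylinder} applies at each stage, and the fiber of
$E\to\Tcal$ over $\lambda$ is the poset of all strict refinements
of~$\lambda$. This fiber is path connected: each of its objects can be
refined into lines, and the refinements of $\lambda$ into lines form one
orbit of the connected group $\prod_{v\in\lambda}U(v)$. Hence $E$ is path
connected and $\pi_{1}E\to\pi_{1}\Tcal$ is onto. By the Van Kampen Theorem,
each stage is connected and its fundamental group is a quotient of the
previous one. So $\Sigma_{n}$ surjects onto $\pi_{1}\Lcal_{n}$.

A transposition is represented by the loop that rotates two coordinate lines
into each other within the plane $P$ that they span. This loop lies in the
cone of refinements of $\{P,P^{\perp}\}$, which is a proper decomposition
because $n\geq3$. Thus every transposition maps to the identity.
\end{proof}

\section{A reduction theorem for fixed points}
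\label{sec: reduction}

In this section, $H$ is a $p$-toral group with
$S^{1}\subsetneq H\subseteq U(V)$. We build $\Lcal(V)^{H}$ from a
contractible space and fixed point spaces of the same kind in dimension
$(\dim V)/p$.

The group $\Hbar$ has a central element of order~$p$. Indeed, either $\Hbar$
is a nontrivial finite $p$-group, or the $p$-group $\pi_{0}\Hbar$ acts on the
nonzero $\FF_{p}$-vector space of $p$-torsion points in the identity
component, where it must fix a nonzero vector. Lifting and rescaling, we
obtain $z\in H\setminus S^{1}$ with $z^{p}=1$ that commutes with $H$ up to
scalars. Fix any such~$z$.

Let $\Tcal\subseteq\Lcal(V)^{H}$ consist of the decompositions whose
components are permuted transitively by~$z$, and let $\Ncal$ be the
complementary subposet. A member of $\Tcal$ has exactly $p$ components
$W,zW,\dots,z^{p-1}W$. The stabilizer $K\subseteq H$ of $W$ stabilizes each
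of them, and
\begin{equation}\label{eq: product}
\Hbar=\Kbar\times\langle\overline{z}\rangle .
\end{equation}

\begin{definition}
In this situation, let $H_{W}$ be the image of $K$ in~$U(W)$. The pair
$(W,H_{W})$ is a \emph{reduction of $(V,H)$ along~$z$}.
\end{definition}

The group $H_{W}$ contains the scalars, and it is $p$-toral because it is a
quotient of an open subgroup of~$H$. There may be no reductions, in which
case the next theorem says that $\Lcal(V)^{H}$ is contractible.

\begin{theorem}\label{thm: reduction}
\reductiontext
\end{theorem}

For the proof, let $D=D(H)$ be the group of unitary maps that commute with
every element of $H$ up to a scalar, so that $D/S^{1}$ is the centralizer of
$\Hbar$ in $PU(V)$. It preserves $\Tcal$ and~$\Ncal$, and by
Lemma~\ref{lem: orbits} it has finitely many orbits on the objects of
$\Lcal(V)^{H}$, all of them open. In particular, $D$-equivariant maps between
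these orbits are continuous.

\begin{lemma}\label{lem: nontransitive}
The poset $\Ncal$ is contractible.
\end{lemma}

\begin{proof}
Given $\lambda\in\Ncal$, form $\lambda'$ by adding up the components in each
$z$-orbit, and form $\lambda''$ by splitting each component of $\lambda'$
into eigenspaces of~$z$. Let $\epsilon$ be the decomposition of $V$ into
eigenspaces of~$z$. Then
\[
\lambda\leq\lambda'\geq\lambda''\leq\epsilon .
\]
Here $\lambda'$ and $\lambda''$ are proper because $z$ is not transitive
on~$\lambda$, and $\epsilon$ is proper because $z$ is not a scalar. The three
constructions preserve order. They commute with every unitary map that
conjugates $z$ to a scalar multiple of itself, in particular with $H$
and~$D$. Their values are therefore $H$-fixed and depend continuously
on~$\lambda$. These values lie in~$\Ncal$, since their components are
$z$-invariant. The displayed inequalities now give homotopies from the
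identity of $\Ncal$ to a constant map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: reduction}]
A coarsening of $\lambda\in\Tcal$ within $\Lcal(V)^{H}$ is again
in~$\Tcal$, so it has $p$ components and equals~$\lambda$. Thus $\Tcal$
consists of maximal elements, and by Lemma~\ref{lem: cylinder} the space
$\Lcal(V)^{H}$ is the double mapping cylinder of
\[
\Ncal\longleftarrow E\longrightarrow\Tcal .
\]
Let $W$ be a component of $\lambda\in\Tcal$. By~\eqref{eq: product}, an
$H$-fixed refinement of $\lambda$ amounts to a $K$-fixed decomposition
of~$W$, transported to the other components by the powers of~$z$. So the
fiber of $E$ over $\lambda$ is
\[
F_{\lambda}\cong\Lcal(W)^{H_{W}} .
\]
If all fibers are contractible, then $E\to\Tcal$ is a homotopy equivalence,
and $\Lcal(V)^{H}\simeq\Ncal\simeq\ast$. This proves~(1).

For~(2), take homology with coefficients in~$\FF_{\ell}$. Since $\Ncal$ is
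contractible, the reduced homology of $\Lcal(V)^{H}$ is the homology of the
mapping cylinder of $E\to\Tcal$ relative to~$E$. The relative Serre spectral
sequence, with local coefficients, reads
\begin{equation}\label{eq: Serre}
\Hlgy_{i}\bigl(\Tcal;\Hred_{j}F_{\lambda}\bigr)
\Longrightarrow\Hred_{i+j+1}\bigl(\Lcal(V)^{H}\bigr).
\end{equation}
So $\Lcal(V)^{H}$ is acyclic if all fibers are. For the converse we must see
that monodromy does not kill the lowest homology of the fibers. We prove the
converse together with the following statement, by induction on $\dim V$.
\begin{itemize}
\item[$(\ast)$] If $H\supseteq S^{1}$ is $p$-toral and $\Lcal(V)^{H}$ is not
acyclic, then its lowest nonzero reduced homology group has nonzero
$D(H)$-coinvariants.
\end{itemize}
For $H=S^{1}$, statement $(\ast)$ holds because $D(H)=U(V)$ is connected.

Let $H\neq S^{1}$, and suppose that some fiber is not acyclic. Let $b\geq-1$
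be the least degree in which any fiber has reduced homology, and choose
$\lambda$ with $M=\Hred_{b}F_{\lambda}\neq0$. By~\eqref{eq: Serre}, the
reduced homology of $\Lcal(V)^{H}$ vanishes below degree $b+1$, and in that
degree it is $\Hlgy_{0}$ of $\Tcal$ with coefficients in $\Hred_{b}$ of the
fibers. The orbit of $\lambda$ contributes the $D$-invariant summand
\[
\FF_{\ell}[\pi_{0}D]\otimes_{\FF_{\ell}[\pi_{0}D_{\lambda}]}M,
\]
whose $D$-coinvariants are~$M_{D_{\lambda}}$. Every element of $D_{\lambda}$
has the form $z^{i}u$ with $u\in D$ and $uW=W$. The element $z$ acts
trivially on~$F_{\lambda}$ because it lies in~$H$, and $u$ acts through its
restriction to~$W$, which lies in $D(H_{W})$. Hence $M_{D_{\lambda}}$
surjects onto $M_{D(H_{W})}$, which is nonzero by $(\ast)$ for $(W,H_{W})$.
This proves both the converse and $(\ast)$ for $(V,H)$.
\end{proof}

\section{Reductions and the subgroups of $\Gamma_{k}$}
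\label{sec: Gamma}

Throughout this section, $n=mp^{k}$ with $p\nmid m$. Our aim is to iterate
Theorem~\ref{thm: reduction} until only scalars remain. The outcome is
Proposition~\ref{prop: iterate}.

Let $\zeta=e^{2\pi i/p}$, and define operators on $\CC^{p}$, with basis
indexed by $\ZZ/p$, by $Ae_{j}=\zeta^{j}e_{j}$ and $Be_{j}=e_{j+1}$. For
$1\leq i\leq k$, let $A_{i}$ and $B_{i}$ act as $A$ and $B$ on the $i$th
factor $\CC^{p}$ of $\CC^{n}=\CC^{m}\otimes(\CC^{p})^{\otimes k}$. The group
$\Gamma_{k}$ is generated by these operators and~$S^{1}$. The generators
$A_{i}$ and $B_{i}$ have order~$p$, they satisfy $[A_{i},B_{i}]=\zeta$, and
all other pairs commute. So $\Gamma_{k}/S^{1}\cong(\ZZ/p)^{2k}$, and the
center of $\Gamma_{k}$ is~$S^{1}$.

\begin{definition}
A group $H$ with $S^{1}\subseteq H\subseteq U(V)$ is a \emph{Pauli group} if
$\Hbar$ is a finite elementary abelian $p$-group and every nonscalar element
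of $H$ has trace zero.
\end{definition}

The next lemma is well known; compare \cite{Griess} and
\cite[Sections~7 and~8]{Banff2}.

\begin{lemma}\label{lem: Pauli}
A group $H$ with $S^{1}\subseteq H\subseteq U(n)$ is a Pauli group if and
only if some conjugate of $H$ lies in~$\Gamma_{k}$.
\end{lemma}

\begin{proof}
The trace of $A^{a}B^{b}$ vanishes unless $p$ divides both $a$ and~$b$, so
$\Gamma_{k}$ and its subgroups containing $S^{1}$ are Pauli groups.

Conversely, if $H$ is a Pauli group, the commutator is an alternating
bilinear form on $\Hbar$ with values in $\langle\zeta\rangle\cong\FF_{p}$. By
the normal form for alternating forms, some basis of $\Hbar$ lifts to
elements $a_{1},\dots,a_{r},b_{1},\dots,b_{s}$, with $s\leq r$, such that
$[a_{i},b_{i}]=\zeta$ for $i\leq s$ and all other pairs commute. Rescale them
to have order~$p$. The $a_{i}$ generate a group of order $p^{r}$ whose
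nonidentity elements have trace zero. Its fixed subspace has dimension
$n/p^{r}$, so $r\leq k$. The listed relations determine the multiplication
in~$H$, so $a_{i}\mapsto A_{i}$ and $b_{i}\mapsto B_{i}$ define an embedding
$H\to\Gamma_{k}$ that is the identity on~$S^{1}$. It preserves traces, and is
therefore given by conjugation in~$U(n)$.
\end{proof}

The following two lemmas pass from a reduction up to the original group, and
back down.

\begin{lemma}\label{lem: up}
Let $(W,H_{W})$ be a reduction of $(V,H)$ along~$z$. If $H_{W}$ is a Pauli
group, then so is~$H$, and $|\Hbar|\geq p\,|\Hbar_{W}|$.
\end{lemma}

\begin{proof}
Define a homomorphism $\chi\colon K\to\langle\zeta\rangle$ by
$z^{-1}hz=\chi(h)h$. If we identify $z^{i}W$ with $W$ by means of~$z^{i}$,
then $h\in K$ acts on it as $\chi(h)^{i}\,h|_{W}$. Thus $h$ is a scalar if
and only if $h|_{W}$ is a scalar and $\chi(h)=1$. It follows that $\Kbar$
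embeds in $\Hbar_{W}\times\langle\zeta\rangle$. It also surjects
onto~$\Hbar_{W}$, so by~\eqref{eq: product} the group $\Hbar$ is elementary
abelian of order at least $p\,|\Hbar_{W}|$. For $h\in K$ we have
\[
\tr h=\bigl(1+\chi(h)+\dots+\chi(h)^{p-1}\bigr)\tr(h|_{W}),
\]
which vanishes unless $h$ is a scalar. An element of $H\setminus K$ moves
every summand~$z^{i}W$, so it too has trace zero.
\end{proof}

\begin{lemma}\label{lem: down}
Suppose that $k\geq1$, that $S^{1}\subseteq H\subseteq\Gamma_{k}$, and that
$|\Hbar|\geq p^{k}$. Then $(\CC^{n},H)$ has a reduction $(W,H_{W})$ in which
$H_{W}$ is a Pauli group and $|\Hbar_{W}|\geq p^{k-1}$.
\end{lemma}

\begin{proof}
Choose a nonscalar $z\in H$ of order~$p$, and an element $x\in\Gamma_{k}$
that does not commute with~$z$. If $H\neq\Gamma_{k}$, choose $x$
outside~$H$; this is possible because no group is a union of two proper
subgroups. Rescale so that $x^{p}=1$. The group $H$ permutes the eigenspaces
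of~$x$, and $z$ permutes them transitively, so $W=\ker(x-1)$ defines a
reduction along~$z$. Here $K$ is the centralizer of $x$ in~$H$. For $h\in K$,
\[
\tr(h|_{W})=\frac{1}{p}\sum_{i=0}^{p-1}\tr(hx^{i}).
\]
This is zero unless $h\in S^{1}\langle x\rangle$, in which case $h|_{W}$ is a
scalar. Hence $H_{W}$ is a Pauli group, and the kernel of
$\Kbar\to\Hbar_{W}$ is $\Hbar\cap\langle\overline{x}\rangle$. If
$H\neq\Gamma_{k}$, the kernel is trivial and
$|\Hbar_{W}|=|\Hbar|/p\geq p^{k-1}$. If $H=\Gamma_{k}$, then
$|\Hbar_{W}|=p^{2k-2}\geq p^{k-1}$.
\end{proof}

\begin{proposition}\label{prop: iterate}
Let $H$ be a $p$-toral group with $S^{1}\subseteq H\subseteq U(n)$, and let
$\ell$ be any prime.
\begin{enumerate}
\item If $H$ is $\ell$-problematic, then $H$ is a Pauli group, and
$n=p^{j}r$ where $p^{j}\leq|\Hbar|$ and $\Lcal_{r}$ is not mod~$\ell$
acyclic. If $H\neq S^{1}$, we can take $j\geq1$.
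\item If $H$ is a Pauli group with $|\Hbar|\geq p^{k}$, and $\Lcal_{m}$ is
not mod~$\ell$ acyclic, then $H$ is $\ell$-problematic.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove~(1) by induction on~$n$. If $H=S^{1}$, take $j=0$. Otherwise
Theorem~\ref{thm: reduction} provides an $\ell$-problematic reduction, in
dimension~$n/p$. Apply the inductive hypothesis to it, and then
Lemma~\ref{lem: up}.

We prove~(2) by induction on~$k$. By Lemma~\ref{lem: Pauli} we may assume
$H\subseteq\Gamma_{k}$. If $k=0$, then $H=S^{1}$ and the fixed point space
is~$\Lcal_{m}$. Otherwise the reduction given by Lemma~\ref{lem: down}, in
dimension $mp^{k-1}$, is $\ell$-problematic by induction. Hence so is~$H$, by
Theorem~\ref{thm: reduction}.
\end{proof}

\begin{corollary}\label{cor: prime power}
If $n=p^{k}$ and $S^{1}\subseteq H\subseteq\Gamma_{k}$, then $H$ is
$p$-problematic.
\end{corollary}

\begin{proof}
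Since $\Lcal_{1}$ is empty, Proposition~\ref{prop: iterate}(2) shows that
$(\Lcal_{n})^{\Gamma_{k}}$ is not mod~$p$ acyclic. This is the fixed point
space of the finite $p$-group $\Gamma_{k}/H$ acting on $(\Lcal_{n})^{H}$, so
by Smith's theorem $(\Lcal_{n})^{H}$ is not mod~$p$ acyclic either.
\end{proof}

\section{An acyclicity criterion}
\label{sec: acyclic}

Proposition~\ref{prop: iterate} leaves open only the acyclicity of the spaces
$\Lcal_{n}$ themselves. In this section we settle it.

\begin{theorem}\label{thm: acyclic}
\acyclictext
\end{theorem}

The idea is that a space built from free orbits of $G$ cannot have homology
unless its dimension is at least that of~$G$. The following proposition is a
mod~$p$ version of this observation.

\begin{proposition}\label{prop: criterion}
Let $G$ be a compact connected Lie group, and let $X$ be a nonempty finite
$G$-CW complex with $\dim X<\dim G$. If $X^{Q}$ is mod~$p$ acyclic for every
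nontrivial finite $p$-subgroup $Q\subseteq G$, then $X$ is mod~$p$ acyclic.
\end{proposition}

\begin{proof}
Cohomology has coefficients in~$\FF_{p}$, and $\Hred^{*}_{G}$ denotes Borel
cohomology relative to a fixed basepoint. Embed $G$ in $U=U(N)$, let
$T\subseteq U$ be the diagonal torus, and let $S\cong(\ZZ/p)^{N}$ be the
$p$-torsion subgroup of~$T$. Let $X^{\diamond}$ be the unreduced suspension
of~$X$, based at one pole, and put
\[
Y=U_{+}\wedge_{G}X^{\diamond}.
\]
This is a finite $U$-CW complex of dimension
$N^{2}-\dim G+\dim X+1\leq N^{2}$. We compute $\Hred^{*}_{S}(Y)$ in two ways.

First, let $Q\subseteq S$ be a nontrivial subgroup. The projection
\[
(U\times_{G}X^{\diamond})^{Q}\longrightarrow(U/G)^{Q}
\]
is $C_{U}(Q)$-equivariant, so it is a fiber bundle over each of the orbits in
Lemma~\ref{lem: orbits}. Its fiber over $uG$ is the suspension of
$X^{u^{-1}Qu}$, which is acyclic. The space $Y^{Q}$ is obtained by collapsing
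a section of this bundle, so it is acyclic too. The spaces $Y^{Q}$ form a
finite family that is closed under intersection, and by Mayer--Vietoris their
union $Y'$ is acyclic. (Here we may replace $Y$ by a finite $S$-CW complex of
dimension at most~$N^{2}$.) Since $S$ acts freely outside~$Y'$,
\[
\Hred^{*}_{S}(Y)\cong\Hlgy^{*}_{S}(Y,Y')\cong\Hlgy^{*}(Y/S,Y'/S),
\]
and this vanishes above degree~$N^{2}$.

Second, consider the Borel constructions $Y_{hS}\to Y_{hT}\to Y_{hU}$. The
right-hand map is the flag bundle of a complex vector bundle. The left-hand
map is an iterated circle bundle whose Euler classes are divisible by~$p$.
The Leray--Hirsch theorem and the Gysin sequence, taken relative to the
basepoint, give an isomorphism of graded vector spaces
\[
\Hred^{*}_{S}(Y)\cong
\Hred^{*}_{U}(Y)\otimes\Hlgy^{*}(U/T)\otimes\Hlgy^{*}(T/S).
\]
The last two factors are nonzero in degrees $N^{2}-N$ and~$N$, respectively.
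Comparing with the first computation, we find that
$\Hred^{i}_{U}(Y)=\Hred^{i}_{G}(X^{\diamond})$ vanishes for all $i>0$.

Suppose now that $X$ is not acyclic, and let $i$ be least with
$\Hred^{i}(X^{\diamond})\neq0$. Then $i>0$, because $X$ is nonempty. Since
$BG$ is simply connected, the Serre spectral sequence gives
$\Hred^{i}_{G}(X^{\diamond})\cong\Hred^{i}(X^{\diamond})\neq0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: acyclic}]
If $n$ is a power of~$p$, apply Corollary~\ref{cor: prime power} to
$H=S^{1}$. For the other values of $n$ we use induction. Let
$H\subseteq U(n)$ be the preimage of a nontrivial finite $p$-subgroup of
$PU(n)$. If $H$ were $p$-problematic, Proposition~\ref{prop: iterate}(1)
would give $n=p^{j}r$ with $r<n$ and $\Lcal_{r}$ not mod~$p$ acyclic. This
contradicts the inductive hypothesis, because $r$ is not a power of~$p$. So
$(\Lcal_{n})^{H}$ is mod~$p$ acyclic. The space $\Lcal_{n}$ is nonempty, and
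by Lemma~\ref{lem: dimension},
\[
\dim\Lcal_{n}\leq n^{2}-2<\dim PU(n).
\]
Proposition~\ref{prop: criterion} now shows that $\Lcal_{n}$ is mod~$p$
acyclic.
\end{proof}

\section{Proof of the classification theorem}
\label{sec: classification}

In this section we deduce Theorem~\ref{thm: classification} and then compare
it with the statement in~\cite{Banff2}. Since $p$ was arbitrary,
Theorem~\ref{thm: acyclic} is available at every prime. We first check that
homology detects problematic subgroups.

\begin{lemma}\label{lem: detection}
Let $H$ be a $p$-toral group with $S^{1}\subseteq H\subseteq U(n)$. If
$(\Lcal_{n})^{H}$ is mod~$\ell$ acyclic for every prime~$\ell$, then it is
contractible.
\end{lemma}

\begin{proof}
We use induction on~$n$. If $H=S^{1}$, then $n\geq3$ by
Theorem~\ref{thm: acyclic} at the prime~$2$, so $\Lcal_{n}$ is simply
connected (Proposition~\ref{prop: simply connected}). It has the homotopy
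type of a finite complex and is acyclic at all primes, so it is contractible.
If $H\neq S^{1}$, choose $z$ as in Section~\ref{sec: reduction}. By
Theorem~\ref{thm: reduction}(2), the fixed point spaces of all reductions
along $z$ are acyclic at all primes. They are contractible by induction, and
Theorem~\ref{thm: reduction}(1) applies.
\end{proof}

\begin{classificationtheorem}
\classificationtext
\end{classificationtheorem}

\begin{proof}
Let $H$ be problematic. By Lemma~\ref{lem: detection}, it is
$\ell$-problematic for some prime~$\ell$.
Proposition~\ref{prop: iterate}(1) and Lemma~\ref{lem: Pauli} show that a
conjugate of $H$ lies in~$\Gamma_{k}$, and that $n=p^{j}r$ with
$p^{j}\leq|\Hbar|$ and $\Lcal_{r}$ not mod~$\ell$ acyclic. By
Theorem~\ref{thm: acyclic}, $r$ is a power of~$\ell$. If $m>1$, this forces
$\ell\neq p$, $r=m$, and $j=k$. So the conditions are necessary in both
parts.

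Conversely, suppose that $H\subseteq\Gamma_{k}$. If $m=1$, then $H$ is
problematic by Corollary~\ref{cor: prime power}. If $m$ is a power of a prime
$q$ and $|\Hbar|\geq p^{k}$, then $\Lcal_{m}$ is not mod~$q$ acyclic by
Theorem~\ref{thm: acyclic}, and $H$ is $q$-problematic by
Proposition~\ref{prop: iterate}(2).
\end{proof}

A subgroup $H$ with $S^{1}\subseteq H\subseteq\Gamma_{k}$ is coisotropic when
$\Hbar^{\perp}\subseteq\Hbar$ for the symplectic commutator form on
$\Gamma_{k}/S^{1}$. Since $|\Hbar|\,|\Hbar^{\perp}|=p^{2k}$, this implies
$|\Hbar|\geq p^{k}$. The two conditions are equivalent if $k\leq1$ or if $H$
is abelian, but not in general.

\begin{example}\label{ex: counterexample}
Let $k\geq2$, and let $m>1$ be a power of a prime other than~$p$. Let
$H\cong\Gamma_{k-1}$ be generated by $S^{1}$ and the $A_{i}$ and $B_{i}$ with
$i<k$. Then $|\Hbar|=p^{2k-2}\geq p^{k}$, so $H$ is problematic. However, its
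center is~$S^{1}$. A coisotropic subgroup $J$ with center $S^{1}$ has
$\overline{J}^{\perp}=\overline{J}^{\perp}\cap\overline{J}=0$, and so is all
of~$\Gamma_{k}$. Hence $H$ is not conjugate to a coisotropic subgroup,
contrary to \cite[Theorem~1.2(2)]{Banff2}.

In the smallest case, $p=2$ and $H=\langle S^{1},A_{1},B_{1}\rangle$ acts on
$\CC^{12}=\CC^{3}\otimes\CC^{2}\otimes\CC^{2}$. Reduce along $B_{1}$ to the
subspace $\CC^{3}\otimes\langle e_{0}\otimes e_{0},\,e_{1}\otimes
e_{1}\rangle$, and then along $A_{1}$ to
$\CC^{3}\otimes\langle e_{0}\otimes e_{0}+e_{1}\otimes e_{1}\rangle$. Only
scalars remain, and their fixed point space is~$\Lcal_{3}$. By
Theorems~\ref{thm: reduction} and~\ref{thm: acyclic}, the space
$(\Lcal_{12})^{H}$ has nonzero reduced mod~$3$ homology.
\end{example}

\begin{remark}\label{rem: join}
The discrepancy comes from \cite[Theorem~9.2]{Banff2}, which asserts an
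equivalence of $U(d)$-spaces
\[
\Lcal_{d}\ast(\Lcal_{p^{s}})^{\Gamma_{s}}\simeq(\Lcal_{dp^{s}})^{\Gamma_{s}}
\]
and is applied there also when $p$ divides~$d$. Its proof uses the claim that
the standard representation of $\Gamma_{s}$ is multiplicity free on the
common stabilizer of the components of a fixed decomposition. This can fail
when $p\mid d$. For $p=d=2$ and $s=1$, the four lines spanned by
\[
e_{0}\otimes e_{0}\pm e_{1}\otimes e_{1},\qquad
e_{0}\otimes e_{1}\pm e_{1}\otimes e_{0}
\]
are permuted freely by $\Gamma_{1}/S^{1}$, so their stabilizer is~$S^{1}$.

The formula itself fails in this case, as one can see independently of the
present paper. Taking fixed points of a second copy of~$\Gamma_{1}$, inside
$U(d)=U(2)$, it would make $(\Lcal_{4})^{\Gamma_{2}}$ equivalent to the join
of two three-point sets, which has first Betti number~$4$. But Arone and Lesh
show that $(\Lcal_{p^{k}})^{\Gamma_{k}}$ is homeomorphic to the Tits building
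of the symplectic space $\FF_{p}^{2k}$~\cite{AL-Tits}. For $p=k=2$ this is a
connected graph with $30$ vertices and $45$ edges, which has first Betti
number~$16$.
\end{remark}

\end{document}
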